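\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\R{\mathbb R}
\newcommand\sV{\mathcal V}
\newcommand\sA{\mathcal A}
\newcommand\sB{\mathcal B}
\newcommand\sX{\mathcal X}
\newcommand\fp{\mathfrak p}
\newcommand\fq{\mathfrak q}
\newcommand\Cbar{\overline{C(f,e)}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator\tr{tr}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Example}[Thm]{Example}
\newtheorem{Remark}[Thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Exact sums of squares relaxations of hyperbolicity cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kummer, Plaumann and Vinzant described a hyperbolicity cone by the nonnegativity of a linear family of Wronskians, and approximated it using sums of squares with denominator $(x_1^2+\dots+x_n^2)^N$. We prove that this approximation is exact for a finite $N$ whenever the hypersurface has no real singular point. One can take $N$ linear in $n$ and polynomial in a condition number, with an exponent independent of the degree. Polynomial growth in the condition number is necessary. In four variables we allow arbitrary singularities: every point of the closed cone has a certificate, and a single $N$ suffices if no real line on the surface touches the cone. Finally, we determine all degrees and numbers of variables for which every point of every closed hyperbolicity cone has a certificate.
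\end{abstract}

\maketitle

\section{Introduction}

Let $f\in\R[x]_d$ be a form of degree $d$ in $x=(x_1,\dots,x_n)$, and let $e\in\R^n$ satisfy $f(e)>0$. The \textbf{eigenvalues} of $x\in\R^n$ are the numbers $\lambda_j(x)$ in the factorization
\[f(x+te)\;=\;f(e)\prod_{j=1}^d\bigl(t+\lambda_j(x)\bigr).\]
The form $f$ is \textbf{hyperbolic} with respect to $e$ if they are always real. The points with only positive eigenvalues make up the \textbf{hyperbolicity cone} $C(f,e)$, which is convex \cite{Gar}. Repeated factors do not affect this cone, and we assume that $f$ is square-free. We call $\sV_\R(f)$ \textbf{smooth} if $\nabla f$ vanishes at no nonzero real zero of $f$.

The main theorem of Kummer, Plaumann and Vinzant \cite[Thm.~3.1]{KPV} states that
\begin{equation}\label{eq:KPV}
\Cbar=\{a\in\R^n:\Delta_{e,a}f\ge0\text{ on }\R^n\},\qquad
\Delta_{e,a}f=D_ef\cdot D_af-f\cdot D_eD_af .
\end{equation}
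From it they obtain the increasing sequence of convex cones
\[C_N\;=\;\{a\in\R^n:\ |x|^{2N}\Delta_{e,a}f\text{ is a sum of squares}\}\;\subseteq\;\Cbar,\]
each of which is a projected spectrahedron. They show that $C_0=\Cbar$ if a power of $f$ has a definite determinantal representation, and that $\bigcup_NC_N$ is dense in $\Cbar$ if $\sV_\R(f)$ is smooth. Whether some $C_N$ equals $\Cbar$ in the smooth case is left open \cite[Rem.~3.3]{KPV}.

Much is now known about the cones themselves. Netzer and Sanyal \cite{NS} proved that $\Cbar$ is a projected spectrahedron if $f$ is smooth along its boundary. Kummer and Netzer \cite{KN} recently reported a proof that it is a spectrahedron if $\sV_\R(f)$ is smooth. That proof uses different polynomials, and they point out that it does not assert finite convergence of the $C_N$. Some hypothesis is needed, since there are hyperbolicity cones that are not projected spectrahedra \cite{OA}. The first level $C_0$ is exact for $n\le3$ \cite{KPV} and for cubics in five variables \cite{CW}. Examples in which it is not exact appear in \cite{KPV,Kum,Sau,BKSSS}, and a related approximation is studied in \cite{SS}. We will measure smoothness as follows.

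\begin{Def}
Let $d\ge2$, and let $\sigma_1(x)\le\dots\le\sigma_d(x)$ be the absolute values of the eigenvalues of $x$. The \textbf{condition number} of $(f,e)$ is
\[\kappa\;=\;\max_{|x|=1}\sigma_d(x)\Big/\min_{|x|=1}\sigma_2(x)\;\in\;[1,\infty].\]
\end{Def}

Our main result is that the sums of squares relaxation of \eqref{eq:KPV} is exact at a finite level for every smooth $\sV_\R(f)$, with an explicit bound on that level. This is proved in Section~\ref{sec:smooth}. Section~\ref{sec:surf} treats surfaces with arbitrary singularities. The results are as follows.
\begin{center}
\renewcommand\arraystretch{1.5}
\begin{tabular}{l|l}
hypothesis & conclusion\\ \hline
$\sV_\R(f)$ is smooth & $C_N=\Cbar$ for $N\ge n(2\kappa)^{215}$\\
$n=4$, no real line on $\sV(f)$ meets $\Cbar$ & $C_N=\Cbar$ for some $N$\\
$n=4$ & $\bigcup_NC_N=\Cbar$
\end{tabular}
\end{center}
In Section~\ref{sec:fail} we show that $N$ must in general grow at least linearly with $\kappa$, and that both results on surfaces fail in five variables. We also list all $(n,d)$ for which the last conclusion always holds. Two questions remain open. We do not know the best exponent of $\kappa$, and have made no effort to lower ours. We also do not know whether the condition on lines can be dropped.

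Several of our tools are borrowed. Representations of a single polynomial with nondegenerate zeros go back to Scheiderer and Marshall, see \cite{Mar}. As in \cite{KN}, we factor out the zero and make the remaining matrix positive definite. The explicit bound rests on an identity of Reznick \cite{Rez}. Section~\ref{sec:surf} adapts ideas from Scheiderer's work on surfaces \cite{Sch}, from purity for quadratic forms in dimension two \cite{CTS}, and from Hanselka's use of trace forms \cite{Han}.

\section{Smooth hyperbolic hypersurfaces}\label{sec:smooth}

We use the Helton--Vinnikov theorem \cite{HV,LPR} in the following form. For any $x,y\in\R^n$ there are real symmetric $d\times d$ matrices $X,Y$ with
\[f(te+\alpha x+\beta y)\;=\;f(e)\det(tI+\alpha X+\beta Y).\]
We call $(X,Y)$ a \textbf{model} of $(x,y)$. The eigenvalues of $\alpha X+\beta Y$ are those of $\alpha x+\beta y$. If $\sigma_2(x)=0$, then $X$ has corank at least two, so $D_yf(x)=0$ for every $y$. Conversely, $f(x)=D_ef(x)=0$ implies $\sigma_2(x)=0$. Thus $\kappa$ is finite exactly when $\sV_\R(f)$ is smooth.

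\begin{Thm}\label{thm:smooth}
Let $n,d\ge2$, let $f\in\R[x]_d$ be hyperbolic with respect to $e$, and suppose that $\sV_\R(f)$ is smooth. Then for every $N\ge n(2\kappa)^{215}$,
\[\Cbar\;=\;\{a\in\R^n:\ |x|^{2N}\Delta_{e,a}f\text{ is a sum of squares}\}.\]
In particular, $\Cbar$ is the projection of a spectrahedron given by matrices of size $(2\kappa)^{O(n)}$.
\end{Thm}

We prove this at the end of the section, after estimating the Wronskians and establishing a criterion for forms with a single zero. We write $\|D^jp(x)\|$ for the norm of the $j$th derivative as a multilinear form. By a theorem of Banach \cite{Ban}, it equals $\max_{|v|=1}|D_v^jp(x)|$. Matrices carry the operator norm.

Positive rescalings of $e$ and $f$ change neither $\kappa$ nor $C_N$. We may therefore assume
\begin{equation}\label{eq:norm}
f(e)=1\qquad\text{and}\qquad |x|/\kappa\le\sigma_2(x)\le\sigma_d(x)\le|x|\quad\text{for all }x\in\R^n.
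\end{equation}

\begin{Lemma}\label{lem:est}
Let $a\in\Cbar$ be a unit vector. Put $p=\Delta_{e,a}f$, $W=(\sigma_2\cdots\sigma_d)^2$ and $K=(2\kappa)^5$. For all unit vectors $x,y$ and all $j\ge0$,
\begin{enumerate}
\item $W(y)\le \exp(K|x-y|)\,W(x)$;
\item $\|D^jp(x)\|\le K^{j+1}W(x)$;
\item $p(x)\ge K^{-1}\bigl(1-\langle x,a\rangle^2\bigr)W(x)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Taking $x=e$ in \eqref{eq:norm} gives $|e|\le\kappa$. Let $u\perp e$ be a unit vector, and let $\mu$ be the midpoint of two consecutive eigenvalues of $u$. Since $\sigma_2(u-\mu e)\ge1/\kappa$, these eigenvalues differ by at least $2/\kappa$. All eigenvalues of $u$ lie in $[-1,1]$, so $d-1\le\kappa$.

(1) Weyl's inequality in a model of $(x,y)$ gives $\sigma_i(y)\le\sigma_i(x)+|x-y|$. Hence $W(y)/W(x)\le(1+\kappa|x-y|)^{2d-2}\le\exp(2\kappa^2|x-y|)$.

(2) Take a model of $(x,y)$ with $X$ diagonal. The coefficient of $s^j$ in $\det(X+sY)$ is a sum of $\binom dj$ terms. Each is a principal minor of $Y$ times a product of $d-j$ eigenvalues of $X$, so it has absolute value at most $\kappa^jW(x)^{1/2}$. Therefore $\|D^jf(x)\|\le(2\kappa^2)^jW(x)^{1/2}$. The Leibniz rule and $|e|\le\kappa$ now give $\|D^jp(x)\|\le8\kappa^5(4\kappa^2)^jW(x)$.

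(3) Let $(X,A)$ be a model of $(x,a)$ with $X=\operatorname{diag}(\lambda_1,\dots,\lambda_d)$ and $|\lambda_1|=\sigma_1(x)$. Then $0\preceq A\preceq I$, and differentiating $\log\det$ twice gives
\[p(x)=\sum_jA_{jj}\prod_{i\ne j}\lambda_i^2 .\]
Put $\nu=A_{11}$. The first term shows $p(x)\ge\nu W(x)$. Each product is at least $\lambda_1^2W(x)$, and $\tr A\ge1/\kappa$. Together these give
\begin{equation}\label{eq:half}
(\nu+\lambda_1^2)\,W(x)\le2\kappa\,p(x).
\end{equation}
Let $r=(1-\langle x,a\rangle^2)^{1/2}$. We claim that $r^2\le4\kappa^2(\nu+\lambda_1^2)$, which with \eqref{eq:half} proves (3).

Let $v$ be the first coordinate vector, so that $|Av|^2\le\nu$. If $A$ is not positive definite on $v^\perp$, then $v$ is orthogonal to a kernel vector of $A$. In that case $\nu\ge\sigma_2(a)\ge1/\kappa$ and the claim holds. Otherwise there are $s\in\R$ and a unit vector $w\perp v$ such that $Y=X+sA$ maps $w$ into $\R v$. By symmetry of $Y$,
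\[|Yw|\le|Yv|\le|\lambda_1|+|s|\sqrt\nu .\]
Looking at the plane spanned by $v$ and $w$, we get $\sigma_2(x+sa)\le\sqrt2\,(|\lambda_1|+|s|\sqrt\nu)$. On the other hand, $|x+sa|\ge\max(1,|s|)\,r$. By \eqref{eq:norm}, $r/\kappa\le\sqrt2\,(|\lambda_1|+\sqrt\nu)$, and the claim follows.
\end{proof}

The values of $W$ on the sphere may differ by a factor exponential in $d$. For this reason we need a version of Reznick's theorem with pointwise hypotheses.

\begin{Lemma}\label{lem:Rez}
Let $H$ be a symmetric matrix of forms of even degree $m$, and let $\alpha,L\ge1$. Suppose that for each unit vector $x$ there is $\mu>0$ with
\[H(x)\succeq\mu I\qquad\text{and}\qquad\|D_v^jH(x)\|\le\alpha L^j\mu\quad\text{for all }j\ge1,\ |v|=1.\]
Then $|x|^{2N}z^THz$ is a sum of squares for all $N\ge n\alpha L^2$ and every vector $z$ of linear forms.
\end{Lemma}

\begin{proof}
Let $\nabla^2$ be the Laplacian and $(s)_j=s(s-1)\cdots(s-j+1)$. Reznick's inversion formula \cite[\S3]{Rez}, applied to each entry, states that
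\[|x|^{2N}H(x)=c\int_{|y|=1}\langle x,y\rangle^{2N+m}\widetilde H(y)\,dy,\qquad
\widetilde H=\sum_{j=0}^{m/2}\frac{(-1)^j\,\nabla^{2j}H}{4^j\,j!\,(N+m+\frac n2-1)_j},\]
where $c>0$ depends only on $n,m,N$. By Banach's theorem, $\|\nabla^{2j}H\|\le\alpha(nL^2)^j\mu$. The terms with $j\ge1$ thus have total norm at most $\alpha\mu\bigl(\exp(nL^2/(4N))-1\bigr)\le\mu$. So $\widetilde H\succeq0$ on the sphere, and $|x|^{2N}z^THz$ is an integral of sums of squares. These form a closed convex cone.
\end{proof}

\begin{Prop}\label{prop:zero}
Let $p$ be a form of even degree that vanishes at a unit vector $a$. Suppose that conditions {\rm(1)--(3)} of Lemma~\ref{lem:est} hold for some $K\ge32$ and some positive even function $W$ on the sphere. Then $|x|^{2N}p$ is a sum of squares for all $N\ge nK^{43}$.
\end{Prop}

\begin{proof}
Scale $p$ and $W$ so that $W(a)=1$. Write $x=ta+z$ with $z\perp a$, and put $r=|z|$. Since $p\ge0$, both $p$ and its gradient vanish on $\R a$. By Taylor's formula,
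\[p=z^TQz,\qquad Q(x)=\int_0^1(1-s)\,D^2p(ta+sz)\big|_{a^\perp}\,ds .\]
Let $k=\lceil K^{13}\rceil$ and define
\[\psi=\sum_{i=0}^{k-1}t^{2i}|x|^{2(k-1-i)},\qquad H=t^{2k}Q+\psi\,p\,I .\]
As $\psi r^2=|x|^{2k}-t^{2k}$, we have $z^THz=|x|^{2k}p$. We check the hypotheses of Lemma~\ref{lem:Rez} at a unit vector $x$, with $\mu=W(x)/(4K)$. By evenness we may assume $t\ge0$, so that $|x-a|\le2r$.

Expanding at $a$ and using (2) gives $\|D^jp(y)\|\le K^{j+1}\exp(K|y-a|)$ for all $y\in\R^n$. Hence, for unit vectors $v$,
\begin{equation}\label{eq:Q}
\|D_v^jQ(x)\|\le K^{j+3}\exp(2Kr),\qquad\|Q(x)-Q(a)\|\le K^4r\exp(2Kr).
\end{equation}
By (1), $|\log W(x)|\le2Kr$. By (3), $Q(a)\succeq K^{-1}I$ and $\psi p\ge4(1-t^{2k})\mu$.

If $r\le K^{-6}$, then $W(x)\le2$ and $Q(x)\succeq(2K)^{-1}I\succeq\mu I$. Thus $H(x)\succeq\mu I$. If $r\ge K^{-6}$, then $kr^2\ge\max(K,8Kr)$. So $t^{2k}\le\exp(-kr^2)\le\frac12$ and
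\[t^{2k}\|Q(x)\|\le K^3\exp(4Kr-kr^2)\,W(x)\le K^3\exp(-K/2)\,W(x)\le\mu ,\]
where the last step uses $K\ge32$. Again $H(x)\succeq\mu I$.

For the derivatives, we have
\[|D_v^j\psi|\le k(2k)^j\qquad\text{and}\qquad|D_v^jt^{2k}|\le(4k)^j\exp(-kr^2/2).\]
The first bound holds because each summand of $\psi(x+sv)$ is dominated coefficientwise by $(1+s)^{2k}$. The second follows from $t^{2k-j}\le\exp(-kr^2/2)$ if $j\le k$, and from $2^j\ge\exp(k/2)$ if $j>k$. Note also that $\exp(4Kr-kr^2/2)\le\exp(8K^2/k)\le2$. The Leibniz rule, \eqref{eq:Q} and (2) now give
\[\|D_v^jH(x)\|\le(2K^3+kK)(5k)^jW(x)\le8kK^2(5k)^j\mu .\]
By Lemma~\ref{lem:Rez}, $|x|^{2N}p$ is a sum of squares once $N-k\ge200\,nK^2k^3$. This holds for $N\ge nK^{43}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Let $a$ be a unit vector in the boundary of $\Cbar$. Then $f(a)=0$, and $D_af(a)=0$ by Euler's identity, so $\Delta_{e,a}f$ vanishes at $a$. Lemma~\ref{lem:est} and Proposition~\ref{prop:zero} show that $a\in C_N$. By \eqref{eq:norm}, the cone $\Cbar$ contains no line, so it is the convex hull of its boundary. Since $C_N$ is a convex cone contained in $\Cbar$, the two are equal. Gram matrices of $|x|^{2N}\Delta_{e,a}f$ have size $\binom{N+d+n-2}{n-1}$. For the least admissible $N$ this is $(2\kappa)^{O(n)}$, because $d\le2\kappa$.
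\end{proof}

\section{Singular hyperbolic surfaces}\label{sec:surf}

In four variables we can allow singular points of any kind, including on the boundary of the cone. We can also treat all interlacers. Recall from \cite[Thm.~2.1]{KPV} that a nonzero $h\in\R[x]_{d-1}$ interlaces $f$ and is positive at $e$ if and only if $D_ef\cdot h-f\cdot D_eh$ is nonnegative.

\begin{Thm}\label{thm:surf}
Let $f\in\R[x_1,\dots,x_4]_d$ be square-free and hyperbolic with respect to $e$.
\begin{enumerate}
\item If $h\in\R[x]_{d-1}$ and $p=D_ef\cdot h-f\cdot D_eh$ is nonnegative, then $|x|^{2N}p$ is a sum of squares for some $N$. In particular, $\bigcup_NC_N=\Cbar$.
\item If no real projective line contained in $\sV(f)$ meets $\Cbar\setminus\{0\}$, then $C_N=\Cbar$ for some $N$.
\end{enumerate}
\end{Thm}

The hypothesis of (2) holds, for instance, whenever $\sV_\R(f)$ is disjoint from some real plane.

We first set up coordinates. Assume $f(e)=1$. Let $t$ be the mean of the eigenvalues, a linear form with $t(e)=1$. Let $u=(u_1,u_2,u_3)$ be any basis of the linear forms vanishing at $e$. In the coordinates $(t,u)$, the form $f$ is monic in $t$, and $f'=\partial f/\partial t$ equals $D_ef$. Put
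\[q=u_1^2+u_2^2+u_3^2,\qquad Z=\{q=1\}=\R\times S^2,\qquad\sA=\R[u]/(q-1).\]
The ring $\sA$ is a regular domain of dimension two. Let $F$ be its field of fractions. The symbol $|x|$ still refers to the original coordinates.

We use the theorem of Scherer and Hol \cite{SH}: a symmetric polynomial matrix that is positive definite on a sphere equals $V^TV$ on that sphere, for some polynomial matrix $V$. For Witt groups and residue forms, see \cite{Lam}. The scalar case of the next lemma is due to Scheiderer \cite{Sch}.

\begin{Lemma}\label{lem:psd}
A symmetric matrix $H$ over $\sA$ that is positive semidefinite on $S^2$ equals $V^TV$ for some matrix $V$ over $\sA$.
\end{Lemma}

\begin{proof}
By diagonalization and Artin's theorem, $H=V_0^TV_0$ for a matrix $V_0$ over $F$, say with $k$ rows. Let $b$ be the standard bilinear form on $F^k$. A \emph{lattice} is a finitely generated $\sA$-submodule $L$ spanning $F^k$. Its dual is $L^\#=\{v:b(v,L)\subseteq\sA\}$, and $L$ is \emph{integral} if $L\subseteq L^\#$.

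Let $c$ be a common denominator of $V_0$. The columns of $V_0$ and $c\sA^k$ generate an integral lattice $L_0$. All integral lattices containing $L_0$ lie in $L_0^\#$, so there is a maximal one, $L$. Since $L^{\#\#}$ is also integral, $L$ is reflexive. Over a regular ring of dimension two, this makes $L$ projective.

We claim that $L=L^\#$. Both are projective, so it suffices to check this at primes $\fp$ of height one. The lattice $L_\fp$ is again maximal integral, since a vector that can be adjoined to $L_\fp$ can be adjoined to $L$ after multiplication by an element outside $\fp$. The second residue of $b$ at $\fp$ is zero, so the claim follows from this fact:
\begin{itemize}
\item[$(*)$] Over a discrete valuation ring containing $\mathbb Q$, a maximal integral lattice is self-dual if the second residue of the form vanishes in the Witt group of the residue field.
\end{itemize}
To see $(*)$, diagonalize the lattice. By maximality its form is $b_0\perp\pi b_1$, with $\pi$ a uniformizer and $b_0,b_1$ unimodular. The reduction of $b_1$ is anisotropic, since a lift $v$ of an isotropic vector would let us adjoin $v/\pi$. Its Witt class is zero, so $b_1$ has rank zero.

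The form on $L$ is thus nondegenerate at every point of $S^2$. It is positive definite on a dense set, hence everywhere. Choose $L'$ with $L\oplus L'\cong\sA^r$, and give $L'$ the restriction of the standard form of $\sA^r$. The orthogonal sum of the two forms is a matrix that is positive definite on $S^2$. By \cite{SH}, the form on $L$ is therefore a sum of squares of linear maps $L\to\sA$. Evaluating these maps on the columns of $V_0$ gives $V$.
\end{proof}

The same argument gives a determinantal representation whose entries need not be linear.

\begin{Lemma}\label{lem:rep}
There are $m\ge1$ and symmetric matrices $\Lambda,J$ over $\sA$, with $\Lambda$ odd and $J$ even in $u$, such that $J^2=J$, $\Lambda=J\Lambda J$, and for every $u\in S^2$ the characteristic polynomial of $\Lambda(u)$ on the image of $J(u)$ is $f(t,u)^m$.
\end{Lemma}

\begin{proof}
The algebra $E=F[t]/(f)$ is a product of fields. Let $\mathcal O$ be the integral closure of $\sA$ in $E$. By Tarski's principle, $f$ splits over every real closed extension of $F$.

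Let $\fq$ be a height one prime of $\mathcal O$ with ramification index $k\ge2$ over $\sA$. We claim that its residue field is not formally real. Otherwise that field embeds in a real closed field $R$. Passing to completions, we find an embedding $F\subseteq R((\pi))$ such that $E\otimes_FR((\pi))$ has a factor generated by a $k$th root of $\pm\pi$. For at least one of the two orderings of $R((\pi))$, this factor does not split over the real closure, a contradiction. The Witt group of a field that is not formally real has finite exponent. There are finitely many ramified $\fq$, so some $m\ge1$ annihilates the Witt groups of all their residue fields.

Consider $b(v,w)=\operatorname{Tr}_{E/F}\sum_iv_iw_i$ on $E^m$. Let $L\supseteq\mathcal O^m$ be maximal among the integral lattices that are $\mathcal O$-modules. As before, $L$ is projective over $\sA$. Let $\fp\subset\sA$ have height one, and let $\theta$ generate the different of the principal ideal ring $\mathcal O_\fp$. Duals of $\mathcal O_\fp$-lattices under $b$ coincide with their duals under the $E$-valued form $\theta\sum_iv_iw_i$. At each prime $\fq$ over $\fp$, the lattice $L_\fq$ is maximal integral for this form. The second residue vanishes, either because $\theta$ is a unit at $\fq$ or by the choice of $m$. So $(*)$ gives $L=L^\#$.

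Since $f(t,u)$ has distinct real roots for generic $u\in S^2$, the trace form is generically positive definite. As before, $L$ embeds isometrically in some $\sA^r$. Being self-dual, it is an orthogonal summand. Let $J$ be the orthogonal projection onto $L$, and let $\Lambda$ act as $t$ on $L$ and as zero on $L^\perp$.

To arrange the parities, use the isometry $T(u)\colon(v,w)\mapsto2^{-1/2}(v+w,\,u\otimes(v-w))$. Replace $\Lambda$ by $T\bigl(\Lambda(u)\oplus-\Lambda(-u)\bigr)T^T$, replace $J$ by $T\bigl(J(u)\oplus J(-u)\bigr)T^T$, and double $m$.
\end{proof}

Next we pass from the cylinder $Z$ to the denominator $|x|^{2N}$, using a partition of unity as in \cite{Sch}.

\begin{Lemma}\label{lem:denom}
Let $\mathcal K\subset\R[x]_{2d-2}$ be a compact set of forms that are positive at $e$. Suppose that, for each choice of $u$, the members of $\mathcal K$ agree on $Z$ with sums of squares of bounded degree. Then there is an $N$ such that $|x|^{2N}p$ is a sum of squares for all $p\in\mathcal K$.
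\end{Lemma}

\begin{proof}
Suppose $p=\sum g_i^2$ on $Z$, with $\deg g_i\le\ell$. Write $(\sqrt q)^{\ell+d-1}g_i(x/\sqrt q)=v_i+\sqrt q\,w_i$ with forms $v_i,w_i$. Averaging over the two signs of $\sqrt q$ gives $q^\ell p=\sum(v_i^2+qw_i^2)$. The same computation applies to $|x|^2$. It thus suffices to write all $p\in\mathcal K$ as sums of squares of bounded degree in $\mathcal S=\R[x]/(|x|^2-1)$.

Put $s_i=(q+u_i^2)^\ell$ for $i=1,2,3$, and $s_4=p$. Apply the hypothesis to three rescalings of $u$. For large $\ell$, all $s_ip$ are then sums of squares, for all $p\in\mathcal K$. The only common complex zeros of $s_1,s_2,s_3$ on the sphere are $\pm e/|e|$. So $\mathcal S/(s_1,s_2,s_3)$ is finite dimensional, and $p$ is a unit in it. Hence $\sum\beta_is_i=1$ in $\mathcal S$, where the $\beta_i$ depend continuously on $p$ and lie in a fixed finite dimensional space.

Fix $p_0\in\mathcal K$. For $p=p_0$, the sum $s=\sum s_i$ is positive on the sphere. If a polynomial $g$ is close enough to $1/s$, then the polynomials $\alpha_i=g+\beta_i(1-gs)$ are positive there too. Keep $g$ fixed and let $p$ vary near $p_0$. Each $\alpha_i$ then stays in the convex hull of finitely many positive polynomials, so by \cite{SH} it is a sum of squares of bounded degree. Since $\sum\alpha_is_i=1$, we have $p=\sum\alpha_i(s_ip)$. Compactness of $\mathcal K$ finishes the proof.
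\end{proof}

Let $\sB=\sA[t]/(f)$, and let $\sX$ be the set of points of $Z$ with $f=0$ and $f'\ne0$. Let $\rho\colon\sB\to\sA$ take an element to its coefficient of $t^{d-1}$ in the basis $1,t,\dots,t^{d-1}$. If $f(t,u)$ has distinct roots $t_j$, Lagrange interpolation gives $\rho(h)(u)=\sum_j(h/f')(t_j,u)$.

Call a symmetric $r\times r$ matrix $G$ over $\sB$ \textbf{positive} if $G/f'\succeq0$ on $\sX$. For such $G$, the quadratic form $v\mapsto\rho(v^TGv)$ on $\sB^r\cong\sA^{rd}$ is positive semidefinite on $S^2$. By Lemma~\ref{lem:psd},
\begin{equation}\label{eq:pos}
v\mapsto\rho(v^TGv)\ \text{ is a sum of squares of $\sA$-linear forms.}
\end{equation}
Finally, put $g(s,t)=(f(s,u)-f(t,u))/(s-t)$. For $h\in\R[x]_{d-1}$, differentiating the partial fraction expansion of $h/f$ shows that
\begin{equation}\label{eq:res}
(D_ef\cdot h-f\cdot D_eh)(s,u)\;=\;\rho\bigl(h\,g(s,t)^2\bigr)(u)\qquad\text{for }(s,u)\in Z .
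\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:surf}]
(1) On $\sX$ we have $h/f'=p/(f')^2\ge0$, so the $1\times1$ matrix $h$ is positive. Euler's identity gives $p(e)=h(e)=\rho(h)$. If this number is zero, then $h$ vanishes on $\sX$ over generic $u$, so $h=0$. Otherwise \eqref{eq:pos}, \eqref{eq:res} and Lemma~\ref{lem:denom} give the claim. For the last assertion take $h=D_af$.\smallskip

(2) If a point $a\ne0$ had only zero eigenvalues, its matrix in every model would vanish. Then $\sV(f)$ would be a cone with vertex $a$, contrary to the hypothesis. So $t>0$ on $\Cbar\setminus\{0\}$, and $\Cbar$ is generated as a convex cone by the compact set $\Gamma=Z\cap\partial C(f,e)$. Also $\Delta_{e,a}f(e)=d\,t(a)>0$ for $a\in\Gamma$.

Fix $a_0\in\Gamma$. By compactness and Lemma~\ref{lem:denom}, it suffices to show that $\Delta_{e,a}f$ is a sum of squares of bounded degree on $Z$ for all $a\in\Gamma$ near $a_0$.\smallskip

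\emph{Step 1: a decomposition of $D_af$.} Take $\Lambda,J$ from Lemma~\ref{lem:rep}. Extend them to $u\neq0$, homogeneous of degrees one and zero, and put $M(x)=tI-\Lambda(u)$. The eigenvalues of $M(x)$ are those of $x$, each taken $m$ times, and possibly $t$. In particular $M(a)\succeq0$ for $a\in\Gamma$.

Consider the matrix $\Pi=g(\Lambda,t)J$ over $\sB$. On $\sX$, the quotient $P=\Pi/f'$ is the orthogonal projection of rank $m$ onto $\ker M\cap\operatorname{im}J$. So $\Pi$ is positive. The vanishing eigenvalue of $x\in\sX$ has derivative $D_af/f'$ in direction $a$, and hence
\begin{equation}\label{eq:first}
m\,D_af=\tr(D_aM\cdot\Pi)\qquad\text{on }\sX .
\end{equation}

For $(x,a)\in Z\times Z$, put $\tau=u(x)^Tu(a)$, $\delta=a-\tau x$ and $w=(0,u(x))$, so that $w^T\delta=0$. The entries of $\delta$ generate the ideal of the smooth subvariety $\{x=\pm a\}$. Let $\xi$ be tangent to $Z$ at $a$, and expand $M(a-s\xi)=M_0-sM_1+s^2M_2+O(s^3)$. Euler's identity gives
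\[D_aM(a-s\xi)=M_0-s^2M_2+O(s^3).\]
The polynomial matrices $D_aM(x)-M(a)$ and $M(a)-\tau M(x)$ on $Z\times Z$ are even in $x$. They therefore vanish along $\{x=\pm a\}$ to orders two and one, respectively. So we can write
\[D_aM(x)-M(a)=\sum_{i,j}\delta_i\delta_jQ_{ij},\qquad M(a)-\tau M(x)=\sum_i\delta_iR_i,\]
with symmetric matrices $Q_{ij}=Q_{ji}$ and $R_i$ that are polynomial in $(x,a)$ and even in $x$. At $x=a$ we have $\sum\xi_i\xi_jQ_{ij}=-M_2$ and $\sum\xi_iR_i=M_1$.

For $\eta>0$ and $a\in\Gamma$, put $S_a=(M(a)+\eta I)^{-1}$ and $Y_a=\eta M(a)S_a$. Then $0\preceq Y_a\preceq\eta I$ and $M(a)=Y_a+M(a)S_aM(a)$. Since $M(x)\Pi=\Pi M(x)=0$ on $\sX$, equation \eqref{eq:first} becomes
\begin{equation}\label{eq:dec}
m\,D_af=\tr(Y_a\Pi)+\delta^TH_a\delta,\qquad(H_a)_{ij}=\tr\bigl((Q_{ij}+R_iS_aR_j)\Pi\bigr).
\end{equation}
The $H_a$ are symmetric matrices over $\sB$ that vary continuously in a finite dimensional space. Let $\Omega$ be the closure of $\{(x,P(x)):x\in\sX\}$. It is compact, and $H_a/f'$ and $D_af/f'$ extend continuously to it. As a quadratic form, $H_a/f'$ increases when $\eta$ decreases.\smallskip

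\emph{Step 2: for small $\eta$, the form $H_{a_0}/f'$ is positive definite on $w^\perp$ at all points of $\Omega$ over $\pm a_0$.} By evenness it suffices to consider $a_0$. At such points $\operatorname{im}P\subseteq\ker M_0$. It is thus enough to show that
\[v^T\bigl(M_1(M_0+\eta I)^{-1}M_1-M_2\bigr)v>0\]
for all unit vectors $\xi\in w^\perp$ and $v\in\ker M_0$. By monotonicity and compactness, we need only check that the limit for $\eta\to0$ is positive for each pair $(\xi,v)$.

This limit is $+\infty$ unless $v$ lies in $U=\{v\in\ker M_0:M_1v\in\operatorname{im}M_0\}$. On $U$ it is the quadratic form $M_1M_0^+M_1-M_2$, where $M_0^+$ is the pseudoinverse. We use second order perturbation theory \cite[II.2.3]{Kato}. The eigenvalues of this form on $U$ are the numbers $c$ for which $M(a_0-s\xi)$ has an eigenvalue $-cs^2+O(s^3)$.

Let $(A,B)$ be a model of $(a_0,\xi)$. Up to multiplicity, $A-sB$ has the same eigenvalues near zero as $M(a_0-s\xi)$. The same formula applied to this pencil gives $c=(By)^TA^+By$, for a unit vector $y\in\ker A$ with $By\in\operatorname{im}A$. So $c>0$ unless $Ay=By=0$. In that case $f$ would vanish on the line through $a_0$ and $\xi$, which is excluded.\smallskip

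\emph{Step 3: for small $\eta$, we have $\delta^T(H_{a_0}/f')\delta>0$ at all other points of $\Omega$.} Step 2 gives this on an open neighborhood $\Omega_0$ of the points over $\pm a_0$, and it remains true there as $\eta$ decreases.

Consider a point of $\Omega\setminus\Omega_0$ lying over $x$, approximated by points $x_k\in\sX$. In a model $(X_k,A_k)$ of $(x_k,a_0)$, we have $(D_{a_0}f/f')(x_k)=y_k^TA_ky_k$ for a unit vector $y_k\in\ker X_k$. These models are bounded. So a subsequence converges to a model $(X,A)$ of $(x,a_0)$ and a unit vector $y\in\ker X$. If $y^TAy=0$, then $Ay=0$ and $f$ vanishes on the line through $a_0$ and $x$. Hence $D_{a_0}f/f'$ has a positive minimum on the compact set $\Omega\setminus\Omega_0$. Since $\tr(Y_{a_0}P)\le m\eta$, the claim follows from \eqref{eq:dec}.\smallskip

\emph{Step 4: conclusion.} Fix $\eta$ as in Steps 2 and 3. The matrix $T=(\delta^T\delta)I-\delta\delta^T+ww^T$ is positive semidefinite. Its kernel is $\R\delta$ if $x\ne\pm a$, and $w^\perp$ if $x=\pm a$. For $a=a_0$, we have shown that $H_a/f'$ is positive definite on $\ker T$ throughout $\Omega$. By compactness there is $\lambda>0$ such that $G_a=H_a+\lambda f'T$ satisfies $G_a/f'\succ0$ on $\Omega$ for $a=a_0$.

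This is an open condition in the finite dimensional span of the $G_a$. So for $a$ near $a_0$, the matrix $G_a$ is a convex combination of finitely many fixed positive matrices. Moreover,
\[m\,D_af=\tr(Y_a\Pi)+\delta^TG_a\delta\qquad\text{on }\sX,\]
where $Y_a$ is a constant positive semidefinite matrix. Multiply by $g(s,t)^2$ and apply $\rho$. By \eqref{eq:pos} and \eqref{eq:res}, the result expresses $\Delta_{e,a}f$ on $Z$ as a sum of squares whose degree is bounded independently of $a$.
\end{proof}

\section{The limits of the relaxation}\label{sec:fail}

We now show that the hypotheses above cannot simply be removed. We start from the V\'amos polynomial. For closely related examples, see \cite{Kum,Sau}.

\begin{Lemma}\label{lem:seed}
For all $n,d\ge4$ there is a hyperbolic pair $(f,e)$ of degree $d$ in $n$ variables such that $\sV_\R(f)$ is smooth and $\Delta_{e,e}f$ is not a sum of squares.
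\end{Lemma}

\begin{proof}
Identify the variables of the V\'amos polynomial in pairs. This gives a quartic $f=h_2w^2+2h_1w+h_0$ with $h_i\in\R[x,y,z]$ and $h_2=z^2+4(xy+xz+yz)$. By \cite[Ex.~5.11]{KPV}, it is hyperbolic with respect to every point of the positive orthant, and $h_1^2-h_0h_2$ is not a sum of squares. For the coordinate vector $e$ of $w$,
\[\Delta_{e,e}f=2(h_2w+h_1)^2+2(h_1^2-h_0h_2).\]
Suppose this equals $|\alpha w+\beta|^2$ for vectors $\alpha,\beta$ of forms. Then $\alpha$ vanishes on the real conic $h_2=0$, so $\alpha=h_2c$ with $c$ constant. Comparing coefficients gives $|\beta-h_1c|^2=2(h_1^2-h_0h_2)$, a contradiction.

Not being a sum of squares is an open condition, so we may move $e$ into the open orthant. For a linear form $\ell$ we have $\Delta_{e,e}(\ell f)=\ell^2\Delta_{e,e}f+\ell(e)^2f^2$. This is not a sum of squares if $\ell\ne0$ and $\ell(e)=0$, and hence also for nearby $\ell$ with $\ell(e)>0$. In this way we reach degree $d$. Finally, regard $f$ as a form in $n$ variables and perturb it. Hyperbolic forms with smooth $\sV_\R(f)$ are dense among hyperbolic forms \cite{Nuij}.
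\end{proof}

\begin{Remark}
Since $(D_ef)^2$ is a square, this lemma also answers the question in \cite[Rem.~3.4]{KPV}: the relaxation by sums of squares modulo $f$ can be strictly larger than $C_0$.
\end{Remark}

\begin{Thm}\label{thm:lower}
For all $n,d\ge4$ there is $c>0$ with the following property. There are hyperbolic pairs $(f,e)$ of degree $d$ in $n$ variables, with arbitrarily large finite $\kappa$, such that $e\notin C_N$ for all $N\le c\kappa$.
\end{Thm}

\begin{proof}
Take $f$ from Lemma~\ref{lem:seed}, in coordinates with $e=(1,0,\dots,0)$, and let $p=\Delta_{e,e}f$. Put $f_\eps=f(x_1,\dots,x_{n-1},\eps x_n)$ for $0<\eps<1$. Its condition number is at most $\kappa(f,e)/\eps$ and tends to infinity as $\eps\to0$.

If the theorem fails, there is a sequence of pairs $(\eps,k)$ with $k\ge1$ and $k\eps\to0$ such that
\[p(x_1,\dots,x_{n-1},\eps x_n)=|v(x)|^2\qquad\text{for }|x|=1,\]
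where $v$ is a vector of forms of degree $k$. For $y\in\R^{n-1}$, let $V(y)=v(y\sin|y|/|y|,\,\cos|y|)$. This function is analytic, and $|V(y)|\le c_1(|y|+1/k)^{d-1}$. Here and below, constants depend only on $p$.

For a unit vector $\xi$, the function $\phi(s)=k^{d-1}V(s\xi/k)$ is a trigonometric sum with frequencies in $[-1,1]$. On $\R$ it is bounded by $c_1(1+|s|)^{d-1}$. Apply the maximum principle to $\phi(s)\exp(\pm is)/(s\pm i)^{d-1}$ in the upper and lower half-planes. This bounds $\phi$ by a constant on the complex disc $|s|\le2$. By Cauchy's estimates, the Taylor polynomial $V_0$ of $V$ of degree $d-1$ satisfies
\[|V(y)-V_0(y)|\le c_2\,k\,|y|^d\qquad\text{for }|y|\le1/k .\]
For fixed $y$, it follows that $\eps^{1-d}|V(\eps y)-V_0(\eps y)|\to0$. Also $\eps^{2-2d}|V(\eps y)|^2\to p(y,1)$. So $p(y,1)$ is a limit of sums of squares of degree at most $2d-2$. It is then itself a sum of squares, a contradiction.
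\end{proof}

For singular polynomials we use a simple observation. If $|x|^{2N}p$ is a sum of squares, then so is the leading coefficient of $p$ with respect to any one variable.

\begin{Example}\label{ex:five}
Take $(f,e)$ in four variables from Lemma~\ref{lem:seed}, and regard it in $n\ge5$ variables. Then $\Delta_{e,e}f$ is its own leading coefficient in $x_5$, so $e$ lies in no $C_N$.

The cone can even be a Lorentz cone. Let $n=5$ and $g=(1+\eps)\langle x,e\rangle^2/|e|^2-|x|^2$. For small $\eps>0$ we have $C(fg,e)=C(g,e)$, and no real line on $\sV(fg)$ meets the closure of this cone. But the leading coefficient in $x_5$ of
\[\Delta_{e,e}(fg)=g^2\Delta_{e,e}f+f^2\Delta_{e,e}g\]
is $\Delta_{e,e}f$. Thus both parts of Theorem~\ref{thm:surf} fail in five variables.
\end{Example}

\begin{Example}\label{ex:cubic}
The following cubic is adapted from \cite[\S6]{BKSSS}. Let $q_1=y_2^2+y_3^2$, $q_2=y_1^2+y_3^2$, $q_3=2(y_1^2+y_2^2)$ and
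\[f=x_1x_2x_3-x_1q_1-x_2q_2-x_3q_3+8y_1y_2y_3 .\]
We have $q_1q_2q_3\ge(4y_1y_2y_3)^2$. So for each real $y$, we can write $f=\det(\operatorname{diag}(x)+H)$ with a Hermitian matrix $H$ having zero diagonal. Hence $f$ is hyperbolic with respect to all points with $x_i>0$ and $y=0$. For the coordinate vectors $a$ of $x_1$ and $b$ of $x_2$,
\[\Delta_{b,a}f=q_1q_2+x_3^2q_3-8x_3y_1y_2y_3 .\]
Suppose this is a sum of squares of quadrics $g_i$. No $g_i$ contains $y_1^2$, $y_2^2$ or $x_3^2$. Each $g_i$ vanishes at the eight points of $\{\pm1\}^4$ with $x_3y_1y_2y_3=1$. Summing over these points shows that $g_i$ does not contain $y_3^2$ either. This is impossible, since $y_3^4$ occurs in $\Delta_{b,a}f$.

So $\Delta_{e,a}f$ is not a sum of squares for $e$ in the open cone close to $b$. As $f$ is affine in $x_1$, this Wronskian does not involve $x_1$. Therefore $a\in\Cbar$ lies in no $C_N$. The same holds after adding variables.
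\end{Example}

\begin{Thm}\label{thm:class}
The equality $\bigcup_NC_N=\Cbar$ holds for all square-free hyperbolic forms $f$ of degree $d$ in $n$ variables and all their hyperbolicity directions $e$ if and only if
\[n\le4,\qquad\text{or}\qquad d\le2,\qquad\text{or}\qquad(n,d)=(5,3).\]
\end{Thm}

\begin{proof}
If $n\le2$ or $d\le2$, every nonnegative form of degree $2d-2$ is a sum of squares. We also have $C_0=\Cbar$ for $n=3$ by \cite[Cor.~4.5]{KPV}. For $(n,d)=(5,3)$ and $a\in\Cbar$, the B\'ezout matrix of $f(x+te)$ and $D_af(x+te)$ is a sum of matrix squares by \cite[Thm.~1.2]{CW}, and $\Delta_{e,a}f$ is one of its diagonal entries. The case $n=4$ is Theorem~\ref{thm:surf}. Examples~\ref{ex:five} and~\ref{ex:cubic} exclude all remaining pairs.
\end{proof}

\end{document}
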